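\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gh}{\hat{\mathfrak g}}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\half}{\tfrac12}
\newcommand{\e}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{A short proof of Per\v{s}e's theorems on affine vertex operator
algebras of type $B$ at half-integer levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L(k,0)$ be the simple affine vertex operator algebra of type
$B_l^{(1)}$ at level $k=n-l+\frac12$, where $n$ is a positive integer.
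Per\v{s}e classified its irreducible ordinary modules and proved complete
reducibility, and for $n=1$ he did the same in the category $\cO$.
We give a short proof of these results, which works in the category $\cO$
for every $n$. It rests on one commutator identity and two symmetries of the
set of highest weights.
\end{abstract}

\section{Introduction}

For a simple complex Lie algebra $\g$ and a level $k\neq-h^\vee$, the
irreducible vacuum module $L(k,0)$ of the affine Lie algebra $\gh$ is a simple
vertex operator algebra. At positive integer levels it is rational \cite{FZ}.
D.~Adamovi\'c and A.~Milas \cite{AM} conjectured that at the admissible levels
of V.~Kac and M.~Wakimoto \cite{KW1,KW2} its weak modules in the category $\cO$
still form a semisimple category with finitely many irreducible objects. The
first cases to be settled were $C_l^{(1)}$ at half-integer levels \cite{A} and
$A_1^{(1)}$ \cite{AM,DLM}. For $\g$ of type $B_l$, $l\geq2$, and
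$k=n-l+\frac12$ with $n$ a positive integer, O.~Per\v{s}e \cite{P1} proved
the following.
\begin{itemize}
\item[(i)] The irreducible ordinary $L(k,0)$-modules are the $L(k,\mu)$ with
$\mu$ dominant integral and $(\mu,\e_1)\leq n-\frac12$. Every ordinary module
is completely reducible.
\item[(ii)] The category $\cO$ contains only finitely many irreducible weak
$L(k,0)$-modules.
\item[(iii)] For $n=1$ there are $2^l$ of them, with explicit highest weights,
and every weak $L(k,0)$-module in $\cO$ is completely reducible.
\end{itemize}
His proof computes $l+1$ polynomials attached to Zhu's algebra by long
calculations in $U(\g)$. For $n=1$ it also needs a branching rule and a case
analysis of admissibility. T.~Arakawa \cite{Ar} later proved the whole
conjecture. He obtains the existence of the modules from a theorem of
I.~Frenkel and F.~Malikov, and excludes all other highest weights by
semi-infinite restriction to $\widehat{\mathfrak{sl}}_2$, where \cite{AM}
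applies. M.~Gorelik and V.~Serganova \cite{GS} deduced the analogue for
$\mathfrak{osp}(1|2l)$ from Arakawa's theorem, using Enright functors.

Here we prove (i)--(iii) by an argument that needs none of these calculations
or theorems. We divide the universal vertex operator algebra by one singular
vector and study the highest weights $\mu$ of irreducible modules for the
quotient. In the coordinates $(x_1,\dots,x_l)$ of $\mu+\bar\rho$, the set of
these weights is stable under two moves. We may replace $x_1$ by
$k+h^\vee-x_1$, and we may exchange two neighbouring entries whose difference
is not an integer. Since $k+h^\vee\in\frac12+\Z$, the first move turns
integers into halves of odd integers and conversely, so the moves can carry
any entry to either end. It is then enough to know one condition on the last
entry and one on the first two. These come from the representation theory of
$\mathfrak{sl}_2$ and from a single commutator, which also produces the
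singular vector. In this way we find $2^l\binom{n+l-1}{l}$ irreducible modules
in $\cO$ and prove semisimplicity for all $n$
(Theorems \ref{t.class} and \ref{t.cr}). Section 4 recovers the list in (iii).

The only results used without proof are standard facts on vertex operator
algebras and Zhu's algebra, and the Kac--Kazhdan theorem on Verma modules.
The statements we obtain are known: for $n>1$ the results in the category
$\cO$ are a special case of \cite{Ar}. Several ingredients are known as well.
The singular vector, an affine form of the commutator (\ref{e.comm}) and the
weight argument in Lemma \ref{l.tests}(c) are from \cite{P1}, and the other two
parts of that lemma correspond to the polynomials $p_l$ and $p_1$ found there.
The two moves come from a diagram automorphism and a lemma of M.~Duflo and
A.~Joseph \cite{Du,J}. Arakawa \cite[Sections 2 and 3]{Ar} uses both to produce
modules. Simplicity of a quotient is deduced from its modules in \cite{P2}, for
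example, and our last step is the usual argument for complete reducibility
(cf.\ \cite{DGK,KW2}). Our contribution is to use the two moves also to
\emph{exclude} highest weights, which is the hard direction in both
\cite{P1} and \cite{Ar}. The argument is specific to this family of levels.

\section{Affine Lie algebras and their vertex operator algebras}

In this section $\g$ is any simple Lie algebra. We write $\N=\{1,2,\dots\}$
and $\Z_+=\N\cup\{0\}$.

\subsection{Highest weight modules}

Fix a Cartan subalgebra $\h$ of $\g$, simple roots $\alpha_1,\dots,\alpha_l$
with coroots $h_1,\dots,h_l$, and the invariant form for which the highest root
$\theta$ has $(\theta,\theta)=2$. Let $\omega_1,\dots,\omega_l$ be the
fundamental weights, $\bar\rho$ their sum, and $P_+$ the set of dominant
integral weights. The irreducible $\g$-module of highest weight $\mu\in\h^*$ is
denoted by $V(\mu)$, and its highest weight vector by $v_\mu$.

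Let $\gh=\g\otimes\C[t,t^{-1}]\oplus\C c\oplus\C d$ be the affine Lie algebra,
with Cartan subalgebra $\hat\h=\h\oplus\C c\oplus\C d$; we follow the
conventions of \cite{K}. Thus $y(m)=y\otimes t^m$, $\alpha_0=\delta-\theta$ and
$\rho=h^\vee\Lambda_0+\bar\rho$. We write $M(\lambda)$ for the Verma module,
$L(\lambda)$ for its irreducible quotient, and $L(k,\mu)=L(k\Lambda_0+\mu)$.
The following is the last link of the chain of conditions in the
Kac--Kazhdan theorem.

\begin{prop}[{\cite[Theorem 2]{KK}}]\label{p.KK}
If $L(\lambda)$ is a subquotient of $M(\nu)$ and $\lambda\neq\nu$, then
$2(\lambda+\rho,\beta)=-m(\beta,\beta)$ for some positive root $\beta$ of $\gh$
and some $m\in\N$.
\end{prop}

\subsection{Quotients of the universal vertex operator algebra}

Let $k\neq-h^\vee$, and let $N(k,0)$ be the universal affine vertex operator
algebra of level $k$, with vacuum vector $\mathbf 1$. Its weak modules are the
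restricted $[\gh,\gh]$-modules of level $k$, with
$Y(y(-1)\mathbf1,z)=y(z)=\sum_m y(m)z^{-m-1}$. Its Zhu algebra is identified
with $U(\g)$ by $[y_1(-1)\cdots y_r(-1)\mathbf1]=y_r\cdots y_1$
\cite[Theorem 3.1.1]{FZ}.

\begin{prop}[\cite{FZ,Z}; see also \cite{LL}]\label{p.zhu}
Let $v\in N(k,0)$ be a singular vector of positive conformal weight, and put
$\V=N(k,0)/U(\gh)v$.
\begin{itemize}
\item[(a)] A weak $N(k,0)$-module is a weak $\V$-module if and only if $Y(v,z)$
vanishes on it. In that case $Y(u,z)$ vanishes on it for all $u\in U(\gh)v$.
\item[(b)] $L(k,\mu)$ is a weak $\V$-module if and only if $V(\mu)$ is
annihilated by the two-sided ideal of $U(\g)$ generated by $[v]$.
\end{itemize}
\end{prop}

A weak module is \emph{ordinary} if $L(0)$ is diagonalizable on it, with
finite-dimensional eigenspaces and with eigenvalues bounded below in each coset
of $\Z$. (In \cite{P1} these are called simply modules.) We let $d$ act on an
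ordinary module as $-L(0)$. Its $L(0)$-eigenspaces are finite-dimensional
$\g$-modules, so $\hat\h$ acts semisimply. Hence ordinary modules, like modules
in the category $\cO$, have a weight space decomposition such that
\begin{equation}\label{e.fin}
M_{\geq\nu}:=\bigoplus_{\lambda\geq\nu}M_\lambda
\quad\mbox{is finite-dimensional for every }\nu\in\hat\h^*.
\end{equation}

On a highest weight module of level $k$ the operator $d+L(0)$ is a scalar.
Therefore $L(k\Lambda_0+\mu+s\delta)$ is irreducible as a weak module and does
not depend on $s$. A nonzero module satisfying (\ref{e.fin}) has a maximal
weight, so the irreducible weak modules satisfying (\ref{e.fin}) are of the form
$L(k,\mu)$. Such a module is ordinary exactly when $\mu\in P_+$.

\subsection{The lemma of Duflo and Joseph}

For a simple root $\alpha$ of $\g$, put
$r_\alpha.\mu=r_\alpha(\mu+\bar\rho)-\bar\rho$. We include a proof of the next
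result for completeness.

\begin{prop}[{\cite{Du}, \cite[Lemma 2]{J}}]\label{p.duflo}
Let $I$ be a two-sided ideal of $U(\g)$ with $IV(\mu)=0$. If $\alpha$ is a
simple root and $\langle\mu+\bar\rho,\alpha^\vee\rangle\notin\N$, then
$IV(r_\alpha.\mu)=0$.
\end{prop}
\begin{pf}
Let $e,f$ be the Chevalley generators attached to $\alpha$, let $w_\nu$ be the
highest weight vector of the Verma $\g$-module of highest weight $\nu$, and put
$m(\nu)=\langle\nu+\bar\rho,\alpha^\vee\rangle$. Take $u\in I$ of weight zero.
The vectors $f^jw_\nu$ are killed by all positive root spaces except that of
$\alpha$. By the Poincar\'e--Birkhoff--Witt theorem, $u$ therefore acts on them
as a fixed element $\sum_r f^re^rp_r$ with $p_r\in S(\h)$. Thus
$uf^jw_\nu=P(\nu,j)f^jw_\nu$ for a polynomial $P$ on $\h^*\times\C$.

If $m(\nu)\in\N$, then $f^{m(\nu)}w_\nu$ is singular of weight $r_\alpha.\nu$,
so $P(\nu,m(\nu))=P(r_\alpha.\nu,0)$. Such $\nu$ are Zariski dense, so this
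identity holds for all $\nu$. Since $m(\mu)\notin\N$, none of the vectors
$f^jv_\mu\in V(\mu)$ is zero. Hence $P(\mu,\cdot)=0$, and
$P(r_\alpha.\mu,0)=0$. So the weight zero part of $I$ kills the highest weight
vector $w$ of $V(r_\alpha.\mu)$. The submodule $IV(r_\alpha.\mu)=Iw$ then does
not contain $w$, and is zero.
\end{pf}

\section{Modules for $L(n-l+\frac12,0)$ in type $B_l^{(1)}$}

From now on $\g$ is of type $B_l$ with $l\geq2$, so that $h^\vee=2l-1$.
We fix $n\in\N$ and put
\[
k=n-l+\half,\qquad \kappa=k+h^\vee=n+l-\half .
\]

\subsection{A commutator in type $B_l$}

Realize $\g=\mathfrak{so}(2l+1)$ as the span of the matrices
$F_{ab}=E_{ab}-E_{-b,-a}$, $-l\leq a,b\leq l$, with the form
$(y,y')=\frac12\operatorname{tr}yy'$. Then $F_{ab}=-F_{-b,-a}$, in particular
$F_{a,-a}=0$, and
\begin{equation}\label{e.br}
[F_{ab},F_{pq}]=\delta_{bp}F_{aq}-\delta_{aq}F_{pb}
-\delta_{b,-q}F_{a,-p}+\delta_{a,-p}F_{-q,b}.
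\end{equation}
Let $\e_1,\dots,\e_l$ be dual to the basis $F_{11},\dots,F_{ll}$ of $\h$.
With $\e_{-a}=-\e_a$ and $\e_0=0$, the element $F_{ab}$ has weight $\e_a-\e_b$.
The simple roots are $\alpha_i=\e_i-\e_{i+1}$ for $i<l$ and $\alpha_l=\e_l$,
and $\theta=\e_1+\e_2$.

For fixed $a\neq0$, the elements $F_{ab}$ with $b\neq\pm a$ span an abelian
isotropic subalgebra. Hence all their modes $F_{ab}(m)$ commute. Put
\[
Q_a=\half\sum_{b\neq\pm a}F_{ab}F_{a,-b}\in U(\g).
\]
A permutation of the indices that commutes with $a\mapsto-a$ defines an inner
automorphism of $\g$, because its matrix lies in $SO(2l+1)$ up to sign. These
automorphisms permute the $Q_a$ transitively. So all the elements $Q_a^n$
generate the same two-sided ideal, which we call $I$.

Let $\g'\cong\mathfrak{so}(2l-1)$ be spanned by the $F_{pq}$ with
$p,q\neq\pm1$. For $a=\pm1$, the $F_{ab}$ with $b\neq\pm1$ span a copy of the
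vector representation of $\g'$, and $Q_a$ is its quadratic invariant. In
particular $Q_{\pm1}$ commutes with $\g'$. Finally, put
\[
e_\theta=F_{2,-1},\qquad h_\theta=F_{11}+F_{22},\qquad f_1=F_{-1,-2}=-F_{21}.
\]
Here $e_\theta$ and $f_1$ are root vectors for $\theta$ and $-\alpha_1$.

\begin{lem}\label{l.comm}
Let $w$ be a vector in a $\g$-module such that $h_\theta w=sw$ and $F_{2b}w=0$
for all $b\neq1,\pm2$. Then, for $m\in\N$,
\begin{align}
e_\theta Q_{-1}^mw&=m\,(s+l-\half-m)\,Q_{-1}^{m-1}f_1w,\label{e.one}\\
e_\theta^mQ_{-1}^mw&=m!\prod_{j=1}^m(s+l-\half-j)\;f_1^mw.\label{e.many}
\end{align}
\end{lem}
\begin{pf}
Write $Q=Q_{-1}=f_1F_{-1,2}+\frac12\sum_bF_{-1,b}F_{-1,-b}$, where $b$ runs
over the $2l-3$ indices other than $\pm1,\pm2$. For these $b$, (\ref{e.br})
gives
\[
[e_\theta,f_1]=0,\quad[e_\theta,F_{-1,2}]=h_\theta,\quad
[e_\theta,F_{-1,b}]=F_{2b},\quad[F_{2b},F_{-1,-b}]=f_1.
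\]
Therefore
\begin{equation}\label{e.comm}
[e_\theta,Q]=f_1\,(h_\theta+l-\tfrac32)+\sum_bF_{-1,-b}F_{2b}.
\end{equation}
Now $Q$ commutes with $f_1$ and with these $F_{2b}\in\g'$, and
$[h_\theta,Q]=-2Q$. Hence $[e_\theta,Q]Q^jw=(s-2j+l-\frac32)Q^jf_1w$. Since
$e_\theta w=0$, summing over $j=0,\dots,m-1$ gives (\ref{e.one}). The element
$f_1$ commutes with $h_\theta$ and with every $F_{2b}$, $b\neq\pm2$. So $f_1w$
satisfies the hypotheses with the same $s$, and (\ref{e.many}) follows by
induction.
\end{pf}

\subsection{The singular vector}

Let $\tau$ be the inner automorphism of $\g$ that exchanges the indices $1$ and
$-1$. Composing it with the spectral flow along $\e_1$ gives an automorphism
$\sigma$ of $[\gh,\gh]$. It fixes $c$ and $\g'\otimes\C[t,t^{-1}]$ pointwise,
and
\[
\sigma(F_{\pm1,b}(m))=F_{\mp1,b}(m\pm1)\quad(b\neq\pm1),\qquad
\sigma(F_{11}(m))=-F_{11}(m)+\delta_{m0}\,c.
\]
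This is the diagram automorphism exchanging $\alpha_0$ and $\alpha_1$. In
particular it preserves the triangular decomposition.

\begin{lem}\label{l.sing}
The vector
\[
v=\sigma(Q_{-1})^n\mathbf1
=\Bigl(\half\sum_{b\neq\pm1}F_{1b}(-1)F_{1,-b}(-1)\Bigr)^n\mathbf1
\]
is singular in $N(k,0)$.
\end{lem}
\begin{pf}
The operator $\sigma(Q_{-1})$ commutes with $\g'$ and with the $F_{1b}(0)$,
$b\neq\pm1$. So these elements kill $v$, and they include all positive root
vectors of $\g$. Now let $\g$ act on $N(k,0)$ through $\sigma$. We have
$\sigma(e_\theta)=-f_1(1)$ and $\sigma(h_\theta)=c-F_{11}+F_{22}$, so
Lemma \ref{l.comm} applies to $w=\mathbf1$ with $s=k$. As
$k+l-\frac12-n=0$, formula (\ref{e.one}) gives $f_1(1)v=0$. The $F_{-1,b}(1)$
with $b\neq\pm1$ span an irreducible $\g'$-module containing $f_1(1)$, and
$\g'v=0$, so all of them kill $v$. For $b=2$ this is the root vector of
$\alpha_0$.
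\end{pf}

Put $\V=N(k,0)/U(\gh)v$. We will see in Theorem \ref{t.simple} that
$\V=L(k,0)$. Since the modes involved commute, we have
\[
[v]=Q_1^n,\qquad Y(v,z)=Q_1(z)^n,\qquad Y(\tau v,z)=Q_{-1}(z)^n,
\]
where $Q_a(z)=\frac12\sum_{b\neq\pm a}F_{ab}(z)F_{a,-b}(z)$.

\subsection{Two moves on highest weights}

For $\mu=\sum_i\mu_i\e_i$, we identify $\mu+\bar\rho$ with its coordinate vector
\[
x=(x_1,\dots,x_l),\qquad x_i=\mu_i+l-i+\half .
\]
Let $X\subseteq\C^l$ be the set of all $x$ for which $L(k,\mu)$ is a weak
$\V$-module. By Proposition \ref{p.zhu}(b), $x\in X$ if and only if
$IV(\mu)=0$. The \emph{flip} replaces $x_1$ by $\kappa-x_1$. A \emph{swap}
exchanges $x_i$ and $x_{i+1}$, and is allowed only when $x_i-x_{i+1}\notin\Z$.
Each of these moves is its own inverse.

\begin{lem}\label{l.moves}
The set $X$ is stable under the flip and under swaps.
\end{lem}
\begin{pf}
For swaps this is Proposition \ref{p.duflo}. For the flip, let $x\in X$ and
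twist the action on $L(k,\mu)$ by $\sigma$. The result is $L(k,\mu')$, where
$\mu'$ is obtained from $\mu$ by replacing $\mu_1$ by $k-\mu_1$. This replaces
$x_1$ by $\kappa-x_1$. On the twisted module $Y(v,z)$ acts as
$z^{2n}Q_{-1}(z)^n=z^{2n}Y(\tau v,z)$ acts on $L(k,\mu)$. Since $\tau$ is inner,
$\tau v\in U(\g)v$, so this field is zero. Now apply
Proposition \ref{p.zhu}(a).
\end{pf}

\begin{lem}\label{l.tests}
{\rm(a)} If $x\in X$, then $2x_l\in\N$.

{\rm(b)} If $x\in X$ and $x_1,x_2\in\frac12+\Z$, then $x_1>x_2$.

{\rm(c)} If $\mu\in P_+$ and $\mu_1<n$, then $x\in X$.
\end{lem}
\begin{pf}
(a) In $Q_{-l}=\frac12F_{-l,0}^2+\sum_{i=1}^{l-1}F_{-l,i}F_{-l,-i}$ all factors
commute, and the positive root vectors $F_{-l,-i}$ kill $v_\mu$. So
$Q_{-l}^nv_\mu=0$ reads $F_{-l,0}^{2n}v_\mu=0$. As $F_{-l,0}$ is a root vector
for $-\alpha_l$, the representation theory of $\mathfrak{sl}_2$ gives
$2x_l-1=\mu(h_l)\in\Z_+$.

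(b) Apply (\ref{e.many}) with $m=n$, $w=v_\mu$ and $s=\mu_1+\mu_2$. The left
side is zero. The scalar on the right is not, because $s\in\Z$. Hence
$f_1^nv_\mu=0$, and so $x_1-x_2-1=\mu(h_1)\in\Z_+$.

(c) The eigenvalues of $F_{11}$ on $V(\mu)$ lie between $-\mu_1$ and $\mu_1$,
while $Q_1^n$ raises them by $2n>2\mu_1$. Thus $Q_1^nV(\mu)=0$.
\end{pf}

\subsection{Classification of irreducible modules}

Let $D$ be the set of all $x\in(\frac12\Z)^l$ such that $0<x_i<\kappa$ for all
$i$ and, for all $i<j$,
\begin{equation}\label{e.D}
x_i>x_j\quad\mbox{if }x_i-x_j\in\Z,\qquad\quad
x_i+x_j<\kappa\quad\mbox{if }x_i-x_j\notin\Z.
\end{equation}

\begin{prop}\label{p.XD}
$X=D$.
\end{prop}
\begin{pf}
First, $X\subseteq(\frac12\Z)^l$. Indeed, if $x\in X$ had an entry outside
$\frac12\Z$, then swaps would carry the last such entry to position $l$,
contradicting Lemma \ref{l.tests}(a).

Like $X$, the set $D$ is stable under the moves. A swap preserves the order of
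entries that are congruent modulo $\Z$. The flip exchanges the two conditions
(\ref{e.D}) for each pair $(1,j)$, because $\kappa\in\frac12+\Z$. Moreover, the
moves take every element of $(\frac12\Z)^l$ into $(\frac12+\Z)^l$: carry the
first integer entry to position $1$ by swaps, flip it, and repeat. So it
suffices to prove, for $x\in(\frac12+\Z)^l$, that $x\in X$ if and only if
\begin{equation}\label{e.chain}
\kappa>x_1>x_2>\dots>x_l>0 .
\end{equation}

If (\ref{e.chain}) holds, then $\mu\in P_+$ and $\mu_1<n$, so $x\in X$ by
Lemma \ref{l.tests}(c). Conversely, let $x\in X$. Flip $x_1$ and swap the
integer $\kappa-x_1$ past $x_2,\dots,x_l$; then do the same with $x_2$, and so
on. This shows that
\[
x^{(i)}=(x_{i+1},\dots,x_l,\ \kappa-x_i,\dots,\kappa-x_1)\in X
\qquad(0\leq i<l).
\]
Lemma \ref{l.tests}(b) for $x^{(i-1)}$ gives $x_i>x_{i+1}$ for $1\leq i<l$.
Lemma \ref{l.tests}(a) for $x^{(0)}$ and $x^{(1)}$ gives $x_l>0$ and
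$\kappa>x_1$.
\end{pf}

\begin{lem}\label{l.irr}
A highest weight $\gh$-module is irreducible if all its irreducible
subquotients are weak $\V$-modules.
\end{lem}
\begin{pf}
Suppose that such a module, of highest weight $\nu$, has a nonzero proper
submodule, and let $\lambda$ be a maximal weight of that submodule. Then
$\lambda\neq\nu$, and $L(\lambda)$ is both a subquotient of $M(\nu)$ and a weak
$\V$-module. By Proposition \ref{p.XD},
$\lambda+\rho\in\kappa\Lambda_0+x+\C\delta$ with $x\in D$. For a positive root
$\beta=\alpha+j\delta$, where $\alpha$ is zero or a root of $\g$, we have
\[
(\lambda+\rho,\beta)=(x,\alpha)+j\kappa .
\]
Since $0<x_i<\kappa$ for all $i$, this is positive, except possibly for
$\beta=\e_p-\e_q$ and $\beta=\delta-\e_p-\e_q$ with $1\leq p<q\leq l$. For these
roots $(\beta,\beta)=2$, and (\ref{e.D}) says that $(\lambda+\rho,\beta)$ is
positive whenever it is an integer. So no $\beta$ satisfies the condition of
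Proposition \ref{p.KK}, a contradiction.
\end{pf}

Applying the lemma to $\V$ itself, we obtain:

\begin{thm}\label{t.simple}
The vector $v$ generates the maximal proper submodule of $N(k,0)$; that is,
$\V=L(k,0)$.
\end{thm}

\begin{thm}\label{t.class}
Let $k=n-l+\frac12$ with $n\in\N$.
\begin{itemize}
\item[(a)] The irreducible weak $L(k,0)$-modules in the category $\cO$ are the
$L(k,\mu)$ with $\mu+\bar\rho\in D$. There are $2^l\binom{n+l-1}{l}$ of them.
\item[(b)] The irreducible ordinary $L(k,0)$-modules are the $L(k,\mu)$ with
$\mu\in P_+$ and $(\mu,\e_1)\leq n-\frac12$.
\end{itemize}
\end{thm}
\begin{pf}
The list in (a) is given by Proposition \ref{p.XD} and Theorem \ref{t.simple}.
To count it, fix the set $T\subseteq\{1,\dots,l\}$ of positions of the integer
entries of $x$, and replace $x_j$ by $\kappa-x_j$ for $j\notin T$. Then $x\in D$
says that the resulting integers lie in $\{1,\dots,n+l-1\}$, decrease along $T$,
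increase along its complement, and that those on $T$ are smaller than all the
others. So for each of the $2^l$ sets $T$, the elements of $D$ correspond
bijectively to the $l$-element subsets of $\{1,\dots,n+l-1\}$.

For (b), let $\mu\in P_+$. The entries of $x$ are positive, strictly decreasing
and congruent modulo $\Z$, and they lie in $\frac12\Z$. Hence $x\in D$ if and
only if $x_1<\kappa$, that is, $\mu_1<n$. Since $\mu_1\in\frac12\Z$, this means
$\mu_1\leq n-\frac12$.
\end{pf}

\subsection{Complete reducibility}

\begin{thm}\label{t.cr}
Let $k=n-l+\frac12$ with $n\in\N$. Ordinary $L(k,0)$-modules and weak
$L(k,0)$-modules in the category $\cO$ are completely reducible.
\end{thm}
\begin{pf}
Let $M$ be any weak $L(k,0)$-module satisfying (\ref{e.fin}), and fix $\nu$. We
show by induction on $\dim M_{\geq\nu}$ that $M_{\geq\nu}$ lies in a sum of
irreducible submodules. As $\nu$ is arbitrary, this proves the theorem.

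If $M_{\geq\nu}\neq0$, choose a maximal weight $\lambda$ of $M$ with
$\lambda\geq\nu$, and a nonzero $w\in M_\lambda$. Let $M^\vee$ be the
contragredient module, that is, $\bigoplus_\eta M_\eta^*$ with the action
twisted by the Chevalley involution. It has the same weights and the same
irreducible subquotients as $M$. Choose $\xi\in M^\vee_\lambda$ with
$\xi(w)\neq0$. Both $w$ and $\xi$ are singular, so $U(\gh)w$ and $U(\gh)\xi$ are
irreducible by Lemma \ref{l.irr}. The annihilator $M'\subset M$ of $U(\gh)\xi$
is then a submodule with irreducible quotient, and $w\notin M'$. Hence
$M=U(\gh)w\oplus M'$, and the induction hypothesis applies to $M'$.
\end{pf}

\section{The level $-l+\frac32$}

It remains to express Theorem \ref{t.class}(a) for $n=1$ in terms of
fundamental weights. For $S=\{i_1<\dots<i_p\}\subseteq\{1,\dots,l-1\}$ and
$t\in\{0,1\}$, put
\[
\mu_{S,t}=\sum_{j=1}^p\Bigl(i_j+2\sum_{s=j+1}^p(-1)^{s-j}i_s
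+(-1)^{p-j+1}\bigl(l-\half+t\bigr)\Bigr)\omega_{i_j}+t\,\omega_l .
\]
The weights $\mu_{S,0}$ and $\mu_{S,1}$ are the weights $\mu_S$ and $\mu'_S$ of
\cite{P1}.

\begin{thm}
The irreducible weak $L(-l+\frac32,0)$-modules in the category $\cO$ are the
$2^l$ modules $L(-l+\frac32,\mu_{S,t})$. Every weak $L(-l+\frac32,0)$-module in
$\cO$ is a direct sum of them.
\end{thm}
\begin{pf}
For $n=1$, the count in the proof of Theorem \ref{t.class} gives exactly one
$x\in D$ for each set $T$. If $|T|=r$, its integer entries are $r,r-1,\dots,1$
and its other entries are $l-r-\frac12,\dots,\frac32,\frac12$, each in this
order. Put
\[
S=\{i<l\mid x_i-x_{i+1}\notin\Z\},\qquad t=2x_l-1=\mu(h_l)\in\{0,1\}.
\]
The map $T\mapsto(S,t)$ is a bijection onto the set of all such pairs.

If $i<l$ and $i\notin S$, then $x_i-x_{i+1}=1$, so $\mu(h_i)=0$. If $i\in S$,
counting the entries of each kind in positions $i,\dots,l$ gives
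$x_i+x_{i+1}=l-i+\frac12$. Equivalently,
\[
\mu(h_i)+2\mu(h_{i+1})+\dots+2\mu(h_{l-1})+\mu(h_l)
=\mu_i+\mu_{i+1}=i-l+\half .
\]
Writing $S=\{i_1<\dots<i_p\}$ and $c_j=\mu(h_{i_j})$, we get
$c_p=i_p-(l-\frac12+t)$ and $c_j+c_{j+1}=i_j-i_{j+1}$ for $j<p$. The
coefficients of $\mu_{S,t}$ solve this recursion, so $\mu=\mu_{S,t}$. The last
assertion is Theorem \ref{t.cr}.
\end{pf}

\end{document}
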